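\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{mythm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\Q{\mathbb Q}
\def\T{\mathcal T}\def\Hol{\mathcal H}\def\N{\mathcal N}\def\U{\mathcal U}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\id}{id}
\newcommand{\step}[1]{\smallskip\noindent\textsc{Step #1.}}

\title[Deformation classes of geodesible contact structures]{Deformation classes of geodesible contact structures on Seifert manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the connected components of the space of contact structures transverse to the fibers of a closed oriented Seifert manifold whose base is not a projective plane. Over an orientable base of any genus, isotopic transverse contact structures are always homotopic through transverse ones. This strengthens the classifications of Massot and of Cavallo and Matkovi\v c, and settles a question of Massot about tangent contact structures. Over a non-orientable base the same statement can fail, and we find exactly when it does.
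\end{abstract}

\maketitle

\section*{Introduction}

A contact structure is geodesible if some Riemannian metric makes it totally geodesic. Using a theorem of Y~Carri\`ere \cite{Ca}, P~Massot \cite{Ma} reduced the study of coorientable geodesible contact structures on closed 3--manifolds to that of contact structures transverse to a Seifert fibration. He classified these up to isotopy when the base is orientable of positive genus. The case of the sphere is covered by the recent work of A~Cavallo and I~Matkovi\v c \cite{CM1,CM2}.

The isotopies in these results come from convex surface theory, and they do not preserve transversality. So they only give a lower bound on the number of components of the space $\T(V)$ of positive contact structures transverse to the fibers of a Seifert manifold $V$. In this paper we compute $\pi_0\T(V)$. In Riemannian terms, we classify these geodesible contact structures up to deformations which keep the orthogonal foliation fixed.

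Let $V$ be a closed oriented Seifert manifold with invariants $(g,b,(\alpha_1,\beta_1),\dots,(\alpha_r,\beta_r))$, in the conventions of \cite{Ma}. Put $(\alpha_0,\beta_0)=(1,b)$ and $s_i=\beta_i/\alpha_i$, so that $0<s_i<1$ for $i>0$. Let $B$ be the surface underlying the base and $\chi$ its Euler characteristic. The twisting number $t(\xi)$ of a contact structure is the supremum, over Legendrian curves isotopic to a regular fiber, of the contact framing measured against the fibration framing. We denote by $\N(V)$ the set of integers $n\ge1$ such that the numbers $x_i=\lceil ns_i\rceil$ satisfy:
\begin{itemize}
\item $x_0+\dots+x_r=\chi$;
\item no interval $\bigl[\frac{x_i-1}n,s_i\bigr)$ contains a fraction with denominator less than $n$.
\end{itemize}
These are the arithmetic conditions of P~Ghiggini \cite{Gh} and Massot. Note that $1\in\N(V)$ if and only if $b+r=\chi$.

\begin{mythm}[Section \ref{S:classification}]\label{thm:main}
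Suppose that $B$ is orientable, of any genus $g\ge0$. Two elements of $\T(V)$ which are isotopic are joined by a path in $\T(V)$. The components of $\T(V)$ are the following:
\begin{itemize}
\item for each $n\in\N(V)$, a family indexed by $\Z^{2g}$, with twisting number $-n$;
\item if $b+r>\chi$, one more component, with twisting number $-1$.
\end{itemize}
\end{mythm}

The first theorem of \cite{Ma} says that $\pi_0\T(V)$ surjects onto the set of isotopy classes of universally tight contact structures with negative twisting number. Theorem~\ref{thm:main} makes this surjection a bijection. As far as we know this is new even for circle bundles, where the isotopy classification is due to E~Giroux \cite{Gi} and K~Honda \cite{Ho}. As an example, $\T(-\Sigma(2,3,6k-1))$ has exactly $k-1$ components, with twisting numbers $-5,-11,\dots,-(6k-7)$.

Our deformations keep track of the sign of transversality. This allows us to prove a statement which is proposed and left open in \cite[Section 8.3]{Ma}.

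\begin{mythm}[Section \ref{S:classification}]\label{thm:tangent}
Suppose that the fibers of $V$ are oriented. An isotopy class of cooriented contact structures contains both a positively and a negatively transverse structure if and only if it contains a structure tangent to the fibers.
\end{mythm}

We next drop the orientability of the base, so that transverse structures are no longer coorientable. Here the existence problem was solved by P~Lisca and G~Mati\'c \cite{LM}, but the classifications in \cite{Ma,CM1,CM2} do not apply. For a non-orientable surface, $H_1(B;\Z)$ has a unique element of order two.

\begin{mythm}[Section \ref{S:nonorientable}]\label{thm:nonor}
Suppose that $B$ is non-orientable and is not a projective plane. The components of $\T(V)$ consist of a family indexed by $H_1(B;\Z)$ for each $n\in\N(V)$, and of one more component if $b+r>\chi$.

Two distinct components contain isotopic contact structures if and only if they belong to the same family, their labels differ by the element of order two, and $n\beta_i\equiv1 \pmod{\alpha_i}$ for every $i$.
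\end{mythm}

Thus the unit tangent bundle of the Klein bottle carries transverse contact structures which are isotopic, but not through transverse ones. Over the projective plane our result is incomplete. We prove that the same list contains every component and that different values of $n$ give different components. We do not decide in general whether the two labels attached to a given $n$ give the same component.

The proofs start by translating the problem into strict inequalities between circle diffeomorphisms, as was done for the existence problem in \cite{ST,Gi}. In each component of the space of solutions we then minimize the number of iterations which the boundary holonomy needs in order to go around the circle. At a minimum, orbits are forced to alternate, and the conditions defining $\N(V)$ come out of this alternation. The use of almost step functions is borrowed from M~Jankins and W~Neumann \cite{JN} and from D~Calegari and A~Walker \cite{CW}. Related alternating configurations occur in the rigidity theorems of K~Mann \cite{Mn} and S~Matsumoto \cite{Mt}. To tell the components apart we use one theorem of \cite{Ma} and a Bennequin inequality for fibers. The results of \cite{CM1,CM2} are not needed.

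\section{Models}\label{S:models}

In this section we fix notations and describe the contact structures which will represent the components of $\T(V)$. Until Section~\ref{S:nonorientable} the base and the fibers are oriented, and transverse structures are cooriented by the fibers.

\subsection{Seifert manifolds}

Write $B=R\cup D_0\cup\dots\cup D_r$, where the $D_i$ are disjoint disks, and
\[V=(R\times\R/\Z)\cup W_0\cup\dots\cup W_r.\]
The solid torus $W_i$ lies over $D_i$. Away from its core it has coordinates $(\varrho,\phi,\theta)\in(0,1]\times(\R/\Z)^2$, where $(\varrho,\phi)$ are polar coordinates on $D_i$ and $\theta$ is the fiber coordinate. Its meridian disks are the leaves of $d\theta-s_i\,d\phi$. Homology classes on $\partial W_i$ are written in the basis given by $(\phi,\theta)$, so the meridian is $(\alpha_i,\beta_i)$. Let $Z=\partial_\theta$ be the generator of the circle action. Fix an invariant 1--form $A$ with $A(Z)=1$ which equals $d\theta$ over $R$.

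We will use the following property of Farey sequences. Given $n\geq1$, an integer $q$ and a real number $s$, the two conditions
\begin{quote}
$q+1=\lceil ns\rceil$ and $[q/n,s)$ contains no fraction with denominator less than $n$
\end{quote}
hold if and only if there are integers $p>0$ and $p'$ with
\begin{equation}\label{eq:farey}
np'-qp=1,\qquad q/n<s\le p'/p .
\end{equation}
In one direction, take for $p'/p$ the successor of $q/n$ in the Farey sequence of order $n$. In the other, note that $p'/p\le(q+1)/n$ and that fractions strictly between $q/n$ and $p'/p$ have denominator at least $n+p$.

\subsection{Normal forms}

Fix a metric on $R$, and let $X$ be a non-singular vector field on $R$. For a unit vector $v$, let $\varphi(v)\in\R/\Z$ be the \emph{clockwise} angle from $X$ to $v$, counted in turns. The formulas
\[\eta_{n,X}(v)=\sin2\pi\bigl(\varphi(v)-n\theta\bigr),\qquad\eta_{n,X}(Z)=0\]
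define a positive contact form over $R$. Its fibers are Legendrian with twisting $-n$. This is the form used in \cite{Ma}, where $X$ is replaced by a 1--form $\lambda$ with kernel $\R X$. Let $x_i$ be the index of $X$ around $D_i$, so that $\sum x_i=\chi$, and put
\[q_i=x_i-1,\qquad \ell_i=n\beta_i-q_i\alpha_i .\]
Here is what we need from \cite{Ma}. We number the theorems of its introduction from 1 to 5.

\begin{thm}[Massot]\label{thm:massot}\leavevmode
\begin{enumerate}[a)]
\item Transverse contact structures are tight and have negative twisting number \cite[Theorem 1]{Ma}.
\item If $q_i/n<s_i$, then $\ker\eta_{n,X}$ extends over $W_i$ as a contact structure which is positively transverse in the interior of $W_i$ \cite[Section 5.3]{Ma}.
\item The torus $\partial W_i$ is convex and its dividing set has total class $2(n,q_i)$. If $\ell_i=1$, all tight extensions over $W_i$ are isotopic relative to the boundary, and one of them is tangent to the fibers \cite[Section 5.3 and Lemma 3.4]{Ma}.
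\item Let $g>0$ and $n\in\N(V)$. If two isotopic contact structures with twisting number $-n$ are defined over $R$ by $\eta_{n,X}$ and $\eta_{n,X'}$, then $X$ and $X'$ are homotopic among non-singular vector fields \cite[Theorem 5]{Ma}.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:several}
A cover of $B$ gives a presentation in which several $s_i$ are integers. Statement d) still holds for such a presentation. Indeed, \cite[Proposition 3.6]{Ma} gives $x_i=\lceil ns_i\rceil$ if $n>1$. If $n=1$ it gives $x_i\le\lceil s_i\rceil$, and equality follows from $\sum x_i=\chi$. Hence $\ell_i=1$ whenever $s_i\in\Z$. By c), the structures can be made tangent in the superfluous solid tori, and the corresponding disks can be added to $R$.
\end{rem}

\begin{defn}
A \emph{type} is one of the following tuples $(n;x_0,\dots,x_r)$:
\begin{itemize}
\item a \emph{rigid} type, where $n\in\N(V)$ and $x_i=\lceil ns_i\rceil$;
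\item the \emph{flexible} type $(1;\chi-r,1,\dots,1)$, allowed only if $b+r>\chi$.
\end{itemize}
If $X$ has the indices prescribed by a type, a \emph{model} $\xi_{n,X}$ is an extension of $\ker\eta_{n,X}$ to $V$ given by Theorem~\ref{thm:massot}~b).
\end{defn}

A type is determined by $n$, and it satisfies $\ell_i\ge1$ for all $i$. A model has a contact form $\eta$ which extends $\eta_{n,X}$ and satisfies $\eta(Z)\ge0$. For small $\epsilon>0$, the structure
\[\xi^\epsilon_{n,X}=\ker(\eta+\epsilon A)\]
lies in $\T(V)$, in a component which does not depend on $\epsilon$. It is isotopic to $\xi_{n,X}$ by Gray's theorem. In particular models are tight.

\section{Holonomy}\label{S:holonomy}

In this section we reduce the construction of paths in $\T(V)$ to a problem about diffeomorphisms of the line.

Let $G$ be the group of increasing diffeomorphisms of $\R$ which commute with $T\colon t\mapsto t+1$. It is a convex set of functions, and we order it pointwise. The translation number $\rot\colon G\to\R$ is continuous, non-decreasing and invariant under conjugation. It satisfies $|f^N(t)-t-N\rot f|<1$, and $\rot f>0$ if and only if $f>\id$.

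View $R$ as a regular neighborhood of a bouquet $\Gamma$ of smooth loops $c_1,\dots,c_r$, $u_1,v_1,\dots,u_g,v_g$, where $c_i$ runs counterclockwise around $D_i$. Near the vertex, the half-edges are distinct rays in a chart. In clockwise order they are
\begin{itemize}
\item for $i=1,\dots,r$: the end of $c_i$, the start of $c_i$;
\item then for $l=1,\dots,g$: the start of $v_l$, the end of $u_l$, the end of $v_l$, the start of $u_l$.
\end{itemize}
A \emph{connection} is a plane field transverse to the fibers. Its holonomy along a loop in $R$, computed in $R\times\R$, is an element of $G$, and we give it the name of the loop. So a connection has a holonomy $\rho=(c_i,u_l,v_l)\in G^{r+2g}$. Set
\[w=T^b\,c_1\cdots c_r\,(v_1^{-1}u_1^{-1}v_1u_1)\cdots(v_g^{-1}u_g^{-1}v_gu_g).\]
The holonomy around $\partial D_0$ is conjugate to $w^{-1}T^b$. Hence the open set
\[\Hol=\{\rho\in G^{r+2g}\;;\ w>\id,\ \rot c_i<s_i\text{ for }1\le i\le r\}\]
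consists of the $\rho$ whose translation number around $\partial D_i$ is less than $s_i$ for all $i\ge0$.

\begin{prop}\label{prop:holonomy}
The holonomy of every element of $\T(V)$ lies in $\Hol$. If the holonomies of $\xi_0,\xi_1\in\T(V)$ lie in the same component of $\Hol$, then $\xi_0$ and $\xi_1$ are joined by a path in $\T(V)$.
\end{prop}

\begin{proof}
Call a connection $\ker\eta$ \emph{weak} if $\eta\wedge d\eta\ge0$ everywhere, with strict inequality along the cores of all the $W_i$.

\step{1} \emph{It suffices to join $\xi_0$ to $\xi_1$ by weak connections.}
This is the propagation argument of \cite{ET}, with a parameter. Let $\xi_\tau$ be such a path. All the $\xi_\tau$ are contact over some open neighborhood $U$ of the centers of the $D_i$. Any point of $B\setminus U$ is the point $(1,0)$ of an embedded rectangle $[0,3]\times[-1,1]$ which avoids the centers and whose part $\{x\ge2\}$ lies in $U$. Trivialize $V$ over this rectangle by parallel transport along the $x$--lines. Then $\xi_\tau=\ker(d\theta+h_\tau\,dy)$ with $\partial_xh_\tau\ge0$, and the inequality is strict exactly at contact points.

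Choose a function $\kappa(x,y)$ supported in the interior of the rectangle, with $\partial_x\kappa\ge0$ for $x\le2$ and $\partial_x\kappa(1,0)>0$. Replace $h_\tau$ by $h_\tau+\epsilon\kappa$. If $\epsilon$ is small, then for every $\tau$ the connection is still weak and no contact point is lost. It has become contact over a neighborhood of $(1,0)$ which depends only on $\kappa$. Finitely many such operations give a path in $\T(V)$. Letting $\epsilon$ grow from $0$ shows that each operation moves the endpoints within $\T(V)$.

\step{2} \emph{Each element of $\T(V)$ is joined by weak connections to one which has the same holonomy and is integrable over $R^+=R\cup\{\varrho\ge1/2\}$.}
Let $\psi\colon B\to B$ be obtained by applying the following three maps in turn.
\begin{itemize}
\item A diffeomorphism fixing $\Gamma$ which pushes $R^+$ into a thin neighborhood of $\Gamma$.
\item A map $(x,y)\mapsto(x,\kappa(x,y))$ with $\partial_y\kappa\ge0$ and $\kappa(x,0)=0$, supported in disjoint strips along the edges $\{y=0\}$. It collapses a thinner strip onto each edge, except well inside a small disk around the vertex.
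\item A radial map which collapses that disk to the vertex.
\end{itemize}
Then $\psi$ has rank at most one on $R^+$, and it reparametrizes each loop of $\Gamma$. It is homotopic to the identity through maps $\psi_\tau$ with non-negative Jacobian, supported away from the centers. The pull-backs by the maps $\psi_\tau\times\id$ form the required path.

\step{3} \emph{Connections on $W_i$.}
A \emph{gauge} on $W_i$ is a diffeomorphism obtained by flowing each point along $Z$ for a time $k$, where $k\colon W_i\to\R$ is smooth and $Zk>-1$. Such functions $k$ form a convex set. Parallel transport along rays from the core shows that every connection on $W_i$ is the image under a gauge of a \emph{radial} connection
\[\ker(d\theta-h\,d\phi),\qquad h=s_i-\varrho^2h',\quad h'\in C^\infty(W_i).\]
For an exceptional fiber this is done equivariantly in the universal cover of $W_i$. The radial connection is weak if and only if $\partial_\varrho h\le0$ everywhere and $h'>0$ on the core. These conditions are convex in $h$, and they imply $h<s_i$ on $\partial W_i$. So the holonomy around $\partial D_i$ has translation number less than $s_i$. This proves the first assertion.

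\step{4} \emph{Construction of the path.}
By Step 2 we may replace $\xi_0$ and $\xi_1$ by weak connections which are integrable over $R^+$. Let $\rho_\tau$ be a piecewise smooth path in $\Hol$ between their holonomies.

Write $\rho(\gamma)$ for the holonomy along $\gamma\in\pi_1R$ determined by $\rho$. Consider smooth maps $\Phi\colon\widetilde{R^+}\to G$ such that $\Phi(\gamma z)=\Phi(z)\circ\rho(\gamma)$. Each one defines an integrable connection over $R^+$, whose leaves lift to the graphs $z\mapsto\Phi(z)(t)$. Every integrable connection with holonomy $\rho$ arises in this way. For fixed $\rho$ these maps form a convex set. This set contains $\sum_\gamma\kappa(\gamma^{-1}z)\rho(\gamma)$, where $\kappa$ is a compactly supported function whose translates form a partition of unity. That element depends continuously on $\rho$. After adding linear interpolations at both ends, we get a path $\Phi_\tau$ which joins $\xi_0$ to $\xi_1$ over $R^+$.

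It remains to extend this path over $W_i$. On the collar $\{\varrho\ge1/2\}$ we have $\Phi_\tau(\varrho,\phi+1)=\Phi_\tau(\varrho,\phi)\circ c_\tau$ with $\rot c_\tau<s_i$. Consider the smooth maps $\Psi\colon\R\to G$ such that
\begin{equation}\label{eq:psi}
\Psi(\phi+1)=\Psi(\phi)\circ c_\tau,\qquad\partial_\phi\Psi<s_i .
\end{equation}
They form a convex set. For $N$ large and independent of $\tau$, this set contains
\[\Psi(\phi)=\frac1N\int_0^N\Phi_\tau(1,\phi+t)\,dt,\]
because the derivative $\frac1N\bigl(\Phi_\tau(1,\phi+N)-\Phi_\tau(1,\phi)\bigr)$ is within $1/N$ of $\rot c_\tau$. For $\tau=0,1$, the map $\Phi_\tau$ read in the radial gauge of Step~3 is independent of $\varrho$ and is another solution of \eqref{eq:psi}. Adding linear interpolations again, we get a path $\Psi_\tau$ with these endpoints.

The graphs of $\Psi_\tau$ foliate the torus with a slope $\bar h_\tau(\phi,\theta)$, which is less than $s_i-\epsilon$ for some $\epsilon>0$. Put
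\[h_\tau=s_i-\epsilon\,\kappa_1(\varrho)-\kappa_2(\varrho)\,(s_i-\epsilon-\bar h_\tau).\]
Here $\kappa_1,\kappa_2$ are non-decreasing and equal to $1$ on $[1/2,1]$, with $\kappa_1=\varrho^2$ and $\kappa_2=0$ near $0$. This defines a weak radial connection. On the collar, the gauge $\Phi_\tau(\varrho,\phi)\circ\Psi_\tau(\phi)^{-1}$ carries it to the given foliation. Extend this gauge to $W_i$ by extending its function $k$ slightly inwards and cutting it off with a function of $\varrho$. We obtain a path of weak extensions over $W_i$.

At each end of this path, the pair $(h,k)$ agrees on the collar with the pair given by Step 3 for $\xi_0$ or $\xi_1$. Linear interpolation between the two pairs completes the path.
\end{proof}

\section{Alternating configurations}\label{S:cells}

In this section we find a model in every component of $\Hol$.

Let $S_n$ be the convex set of strictly increasing real sequences $y=(y_j)_{j\in\Z}$ such that $y_{j+n}=y_j+1$. We write $y[p]$ for the sequence $(y_{j+p})_j$. Maps are applied to sequences term by term, and inequalities between sequences are read term by term.

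\subsection{Step functions}

Let $a\in S_n$, and let $z$ be a non-decreasing sequence with $z_{j+n}=z_j+1$. Define
\[\sigma_{a,z}(j)=\max\{l\;;\ a_l\le z_j\}.\]
This map $\sigma\colon\Z\to\Z$ is non-decreasing and commutes with translation by $n$. So the limit $\rot\sigma=\lim\sigma^N(j)/(Nn)$ exists and does not depend on $j$.

\begin{lem}\label{lem:steps}\leavevmode
\begin{enumerate}[a)]
\item If $a,a',z,z'\in S_n$ satisfy $a'<a$ and $z<z'$, then the set of $f\in G$ with $f(a)>z$ and $f(a'[1])<z'$ is convex and non-empty.
\item The set of $f\in G$ with $f(a)>z$ and $\rot f<s$ is non-empty if and only if $\rot\sigma_{a,z}<s$. In that case it is path-connected.
\end{enumerate}
\end{lem}

\begin{proof}
For small $\epsilon>0$ there is an $f_\epsilon\in G$ which maps each interval $I_j=[a_j,a_{j+1}-\epsilon]$ into $(z_j,z_j+\epsilon)$. It belongs to the set in a) when $\epsilon$ is small, and convexity is clear.

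Write $\sigma=\sigma_{a,z}$. If $f(a)>z$ then $f^N(a_j)\ge a_{\sigma^N(j)}$, so $\rot f\ge\rot\sigma$. For small $\epsilon$ we have $f_\epsilon(I_j)\subset I_{\sigma(j)}$, so $\rot f_\epsilon=\rot\sigma$. This proves the criterion in b). Now let $f_0,f_1$ belong to the set in b). Smoothing $\min(f_0,f_1)-\epsilon$ by convolution gives $f\in G$ with $f\le f_0$, $f\le f_1$ and $f(a)>z$. The segments from $f$ to $f_0$ and to $f_1$ stay in the set, since $\rot$ is monotone.
\end{proof}

\subsection{Cells}

Put $m=r+4g$. Fix $n\ge1$, integers $x_1,\dots,x_r$ with $(x_i-1)/n<s_i$, and a \emph{label} $\boldsymbol\mu=(\mu_l,\nu_l)\in\Z^{2g}$. Assume that
\[d:=nb+x_1+\dots+x_r+1-\chi\ \ge\ 1.\]
A \emph{configuration} is a tuple $(y^0,\dots,y^m)$ of elements of $S_n$ such that
\begin{equation}\label{eq:config}
y^0<y^1<\dots<y^m<y^0[d].
\end{equation}
Configurations form a non-empty convex set. The \emph{cell} $\U(n,x,\boldsymbol\mu)$ is the set of $\rho\in G^{r+2g}$ which satisfy, for some configuration, the conditions
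\begin{align}
&c_i(y^i)>y^{i-1}[x_i], &&\rot c_i<s_i,\label{eq:c}\\
&u_l(y^{k+4})>y^{k+1}[\mu_l], &&u_l(y^{k+3}[1])<y^{k+2}[\mu_l],\label{eq:u}\\
&v_l(y^{k+1})>y^{k+2}[\nu_l], &&v_l(y^{k}[1])<y^{k+3}[\nu_l],\label{eq:v}
\end{align}
for $1\le i\le r$, $1\le l\le g$ and $k=r+4(l-1)$. A type gives one cell for each label. We have $d=1$ for a rigid type and $d\ge2$ for the flexible type.

\begin{lem}\label{lem:cell}
For every configuration some $\rho$ satisfies \eqref{eq:c}--\eqref{eq:v}, and every such $\rho$ satisfies $w(y^m)>y^0[d+1]$. Each cell is a connected open subset of $\Hol$.
\end{lem}

\begin{proof}
Fix a configuration. The conditions on the different generators are independent. For $u_l$ and $v_l$, Lemma~\ref{lem:steps}~a) applies. For $c_i$, the inequality $y^{i-1}<y^i$ gives $\sigma(j)\le j+x_i-1$, so Lemma~\ref{lem:steps}~b) applies. Hence the solutions form a non-empty connected set. The set of pairs (configuration, solution) is open, so its projection to the convex set of configurations is open and has connected fibers. This set of pairs is therefore connected, and so is its image, the cell.

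Conditions \eqref{eq:u} and \eqref{eq:v} give
\[
v_lu_l(y^{k+4})>y^{k+2}[\mu_l+\nu_l],\quad
u_l^{-1}(y^{k+2}[\mu_l+\nu_l])>y^{k+3}[\nu_l+1],\quad
v_l^{-1}(y^{k+3}[\nu_l+1])>y^k[2].
\]
Together with \eqref{eq:c} this yields $w(y^m)>y^0[2g+x_1+\dots+x_r+nb]=y^0[d+1]$. By \eqref{eq:config} we get $w(y^m)>y^m[1]$, which implies $w>\id$.
\end{proof}

The next proposition is the heart of the paper.

\begin{prop}\label{prop:reduction}
Every component of $\Hol$ contains a cell associated with a type. All the cells of flexible type lie in a single component.
\end{prop}

\begin{proof}
Fix a component. Since $w>\id$, there is a smallest $n\ge1$ such that $w^n(t)>t+1$ for some $\rho$ in this component and some $t\in\R$. Take such $\rho$ and $t$. Put $y_0=t$ and $y_j=w(y_{j-1})-\epsilon$ for $0<j<n$. Since $w^{n-1}(t)\le t+1$, for small $\epsilon$ this defines $y\in S_n$ with $w(y)>y[1]$.

Now apply the $m$ letters of $T^{-b}w$ to $y$ one after the other, lowering the result slightly each time. Each letter $f$ receives an input $a\in S_n$ and an output $z\in S_n$ with $f(a)>z$. The first input is $y$, each output is the next input, and the last output $z$ satisfies $z+b>y[1]$. We fix these sequences. Any tuple which satisfies these inequalities and the bounds $\rot c_i<s_i$ lies in $\Hol$.

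Suppose $n\ge2$. Then $\rho$ cannot be deformed through such tuples so that some letter satisfies $f(a_j)>z_{j+1}$ for some $j$. Indeed this would give $w(y_j)>y_{j+2}$, hence $w^{n-1}(y_j)>y_j+1$, against the choice of $n$. We call such a deformation a \emph{shortcut}.

\step{1} \emph{The letters $u_l$ and $v_l$.}
Let $f$ be one of these generators. The letter $f$ gives an inequality $f(a)>z$. The letter $f^{-1}$, with input $z'$ and output $a'$, gives $f(a')<z'$. We claim that every interval $[a_j,a_{j+1})$ contains a term of $a'$.

This is clear if $n=1$. Suppose that $n\ge2$ and that it fails for some $j$. For small $\epsilon$, the set $(a_j-\epsilon,a_{j+1})+\Z$ contains no term of $a'$. Choose $h\in G$ supported in this set, with $h\ge\id$, which moves $a_j$ so close to $a_{j+1}$ that $fh(a_j)>z_{j+1}$. The maps $f\circ((1-\tau)\id+\tau h)$ are at least $f$ and agree with $f$ on $a'$. They form a shortcut, and the claim follows.

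By periodicity, each $[a_j,a_{j+1})$ contains exactly one term of $a'$. So $a\le a'[p]<a[1]$ for some integer $p$. Then $z<f(a)\le f(a'[p])<z'[p]$, and we have
\begin{equation}\label{eq:alt}
a'[p]<a[1],\qquad z<z'[p].
\end{equation}

Consider now a commutator, with its successive sequences
\[a^0\xrightarrow{\ u\ }a^1\xrightarrow{\ v\ }a^2\xrightarrow{u^{-1}}a^3\xrightarrow{v^{-1}}a^4 .\]
By \eqref{eq:alt} there are integers $p,p'$ such that
\[a^3[p]<a^0[1],\quad a^1<a^2[p],\quad a^4[p']<a^1[1],\quad a^2<a^3[p'].\]
Put
\[y^{k+4}=a^0,\quad y^{k+3}=a^3[p-1],\quad y^{k+2}=a^2[p-1-p'],\quad y^{k+1}=a^1[-1-p'],\quad y^k=a^4[-2].\]
Then $y^k<\dots<y^{k+4}$, and \eqref{eq:u} and \eqref{eq:v} hold with $\mu=1+p'$ and $\nu=-p$.

\step{2} \emph{The letters $c_i$.}
Let $a$ and $z$ be the input and output of $c_i$, and let $\sigma=\sigma_{a,z}$. Lemma~\ref{lem:steps} gives $\rot\sigma<s_i$. If $n=1$ then $\sigma$ is a translation $j\mapsto j+q$.

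Suppose $n\ge2$ and choose $j_0\in\Z$. Let $z^*$ be obtained from $z$ by replacing $z_j$ with $z_{j+1}$ for all $j\equiv j_0\pmod n$, and let $\sigma^*=\sigma_{a,z^*}$. If $\rot\sigma^*<s_i$, then some $f$ satisfies $f(a)>z^*\ge z$ and $\rot f<s_i$. Lemma~\ref{lem:steps}~b), applied to $z$, joins $c_i$ to $f$ by a shortcut. Therefore
\[\rot\sigma<s_i\le\rot\sigma^* .\]
In particular $\sigma^*\ne\sigma$, that is, $\sigma(j_0)<\sigma(j_0+1)$. Since $j_0$ is arbitrary, $\sigma$ is again a translation $j\mapsto j+q$.

Now $\sigma^*$ adds $q+1$ to the integers congruent to $j_0$, and $q$ to the others. Take a cycle of the induced map of $\Z/n$, and let $p$ be its length. If it avoided $j_0$ we would have $\rot\sigma^*=q/n$. So it passes through $j_0$, exactly once. Thus $pq+1=np'$ for some integer $p'$, and $\rot\sigma^*=p'/p$. This proves \eqref{eq:farey} for $s=s_i$.

For any $n\geq1$, put $x_i=q+1$, $y^i=a$ and $y^{i-1}=z[-x_i]$. Then $(x_i-1)/n<s_i$, $y^{i-1}<y^i$, and \eqref{eq:c} holds.

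\step{3} \emph{The value of $d$.}
All our inequalities are invariant under a simultaneous shift of the indices. So we can apply Steps 1 and 2 to the factors of $w$ from right to left, starting from $y^m=y$, and shifting at each stage all the sequences which remain to be treated. The original last output becomes $y^0[2g+x_1+\dots+x_r]$. The closing inequality then reads $y^0[d+1]>y^m[1]$. Hence \eqref{eq:config} holds, which forces $d\ge1$, and $\rho$ lies in a cell $\U(n,x,\boldsymbol\mu)$. By Lemma~\ref{lem:cell}, our component contains this cell.

Suppose $n\ge2$. The cell contains a tuple associated with a configuration such that $y^m<y^0[1]$. For this tuple, $w(y^m)>y^0[d+1]>y^m[d]$. If $d\ge2$ then $w^{n-1}(y^m)>y^m+1$, which is excluded. So $d=1$, that is, $nb+x_1+\dots+x_r=\chi$. Condition \eqref{eq:farey} holds for $i>0$ by Step~2. It also holds for $i=0$, with $q=nb-1$ and $p=1$. Thus $n\in\N(V)$ and the cell has rigid type.

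\step{4} \emph{The case $n=1$.}
Sequences are now real numbers, $y[p]=y+p$, and $x_i\le1$. If $x_i\le0$, subtract $1$ from $y^0,\dots,y^{i-1}$. This shows that $\rho$ also lies in the cell where $x_i$ and $d$ are increased by one. So we may assume that $x_1=\dots=x_r=1$. Then $d=b+r+1-\chi$, and the cell has rigid type if $d=1$ and flexible type if $d\ge2$.

Finally, consider any cell of flexible type. Since $d\ge2$, it contains a tuple associated with a configuration where $y^{k+1}-y^k>1$. Subtracting $1$ from $y^{k+1}$ and $y^{k+2}$ shows that this tuple also lies in the cell where $\mu_l$ is increased by one. Likewise, if $y^{k+2}-y^{k+1}>1$, subtracting $1$ from $y^{k+2}$ and $y^{k+3}$ increases $\nu_l$ by one. So the union of the cells of flexible type is connected.
\end{proof}

\subsection{Holonomy of the models}

Let $X$ be a non-singular vector field on $R$. Lift the angles $\varphi$ of the half-edges of $\Gamma$ to real numbers which increase in the order of our list and lie in an interval of length less than one. For a loop $e$ of $\Gamma$, let $\varphi_e^-$ and $\varphi_e^+$ be the angles of its starting and ending half-edges. Follow the angle $\varphi(\dot e)$ continuously along $e$, starting from $\varphi_e^-$. Its final value is
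\[\varphi_e^+-\tfrac12+\mu(e)\]
for some integer $\mu(e)$. These integers can be prescribed freely, and they determine the homotopy class of $X$. In a trivialization of $TB$ over the disk bounded by $c_i$, the tangent vector of $c_i$ turns counterclockwise by $\frac12+\varphi^-_{c_i}-\varphi^+_{c_i}$. Hence $\mu(c_i)=x_i$. We call $\boldsymbol\mu(X)=(\mu(u_l),\mu(v_l))$ the label of $X$.

\begin{lem}\label{lem:model}
For small $\epsilon$, the holonomy of $\xi^\epsilon_{n,X}$ lies in $\U(n,x,\boldsymbol\mu(X))$.
\end{lem}

\begin{proof}
Parametrize a loop $e$ by arc length, and put $\zeta=n\theta-\varphi(\dot e)$ along a horizontal lift. The horizontality equation $\epsilon\dot\theta=\sin2\pi\zeta$ becomes
\[\dot\zeta=\frac n\epsilon\sin2\pi\zeta-\frac{d}{dt}\varphi(\dot e).\]
The last term is bounded independently of $\epsilon$. So if the initial value of $\zeta$ is a fixed point of the interval $(j,j+1)$, its final value tends to $j+\frac12$ as $\epsilon\to0$. In terms of the holonomy,
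\begin{equation}\label{eq:limit}
\varphi_e^-+j<n\theta<\varphi_e^-+j+1\quad\Longrightarrow\quad
\lim_{\epsilon\to0}n\,e(\theta)=\varphi_e^++j+\mu(e).
\end{equation}
Choose numbers $\varphi_0<\dots<\varphi_m<\varphi_0+1$ as follows. The first lies just before the first half-edge. Then one lies just after the start of each $c_i$, and one just after each half-edge of the $u_l$ and $v_l$. The sequences $y^k_j=(\varphi_k+j)/n$ form a configuration. By \eqref{eq:limit}, the inequalities between sequences in \eqref{eq:c}--\eqref{eq:v} hold for small $\epsilon$. The bounds on $\rot c_i$ hold by Proposition~\ref{prop:holonomy}.
\end{proof}

Combining this lemma with Propositions \ref{prop:holonomy} and \ref{prop:reduction} and Lemma~\ref{lem:cell}, we obtain:

\begin{prop}\label{prop:upper}
Every component of $\T(V)$ contains a perturbed model $\xi^\epsilon_{n,X}$. The component of $\xi^\epsilon_{n,X}$ depends only on its type and on the label of $X$. For the flexible type it does not depend on the label.
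\end{prop}

\section{A Bennequin inequality for fibers}\label{S:bennequin}

In this section we compute the twisting number of the models. Its value is known, by \cite[Theorem 3]{Ma} in positive genus and by \cite{CM1,CM2} in genus zero, but we need a sharper statement which also controls rotation numbers. Massot bounds twisting numbers by applying the slice Bennequin inequality in one Stein filling. We apply it in two weak fillings with opposite rotation numbers. This is a geometric counterpart of the formula in \cite{CM2} which expresses the twisting number through the Alexander filtration. Nothing in this section uses the normalization of the slopes $s_i$.

Let $(M,\omega)$ be a weak filling of $(V,\xi)$, and let $L$ be an oriented Legendrian knot bounding an embedded disk $\Delta\subset M$. The outward normal identifies $\xi$ with the restriction of $\det_{\mathbb C}TM$. Let $\wind(L,\Delta)$ be the winding number of the tangent vector of $L$ in a trivialization of this line bundle over $\Delta$. Let $tb(L,\Delta)$ be the contact framing measured against the framing given by $\Delta$. By \cite[Theorem 1.1]{KM} and the main theorem of T~Mrowka and Y~Rollin \cite{MR},
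\begin{equation}\label{eq:MR}
tb(L,\Delta)+|\wind(L,\Delta)|\le-1 .
\end{equation}
From now on $L$ is the fiber over an interior point of $R$.

\begin{lem}\label{lem:filling}
Let $\eta$ be a contact form on $V$ which equals $\eta_{n,X}$ over $R$. If $\eta(Z)\ge0$ everywhere, then $\ker\eta$ has a weak filling in which $L$ bounds a disk $\Delta$ which induces the fibration framing and satisfies $\wind(L,\Delta)=1-n$. If $\eta(Z)\le0$ everywhere, the same holds with $\wind(L,\Delta)=n-1$.
\end{lem}

\begin{proof}
We use the filling of \cite[Section 4.2]{Ma}. It is the disk bundle associated with $V\to B$, with a symplectic form which is positive on the fibers and has kernel $\R Z$ on $V$, resolved near its isolated orbifold points. Let $\Delta$ be the fiber bounded by $L$.

If $\eta(Z)\geq0$, this manifold weakly fills $\ker(\eta+\epsilon A)$, which is the image of $\ker\eta$ under a $C^\infty$--small isotopy. Over $R$, let $Y$ be a unit vector field spanning $\ker\eta\cap\ker d\theta$. It is tangent to $\ker(\eta+\epsilon A)$, and it is nowhere collinear with the tangent vector of the displaced copy of $L$. So the winding number can be computed with $Y$ along $L$.

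Along $\Delta$, the tangent bundle of the filling is the sum of $T\Delta$ and of a fixed tangent plane of $B$. As we go around $L$, the outward normal turns once in the first summand and $Y$ turns $-n$ times in the second. This gives $1-n$.

If $\eta(Z)\le0$, apply the first case to $-\eta$, which equals $\eta_{n,-X}$ over $R$. Then replace $\omega$ by $-\omega$. This conjugates the determinant bundle and changes the sign of the winding number.
\end{proof}

Let $\xi$ be a model, and let $L'$ be a Legendrian knot equipped with a smooth isotopy from $L$. Let $t(L')$ be its contact framing measured against the transported fibration framing. Extend the trivialization of $\xi|_L$ given by $Z$ along the isotopy, and let $\delta(L')$ be the winding number of the tangent vector of $L'$ in the resulting trivialization.

\begin{prop}\label{prop:bennequin}
In a model $\xi=\xi_{n,X}$, every such knot satisfies
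\[t(L')+|\delta(L')|\le-n .\]
In particular $t(\xi)=-n$.
\end{prop}

\begin{proof}
It suffices to find two weak fillings of $\xi$ containing disks $\Delta_\pm$ bounded by $L$, which induce the fibration framing and have $\wind(L,\Delta_\pm)=\pm(n-1)$. Indeed, carrying these disks along the isotopy and applying \eqref{eq:MR}, we get
\[t(L')+|\delta(L')\pm(n-1)|\le-1\]
for both signs, and this is the desired inequality. If $n=1$, Lemma~\ref{lem:filling} provides the fillings directly.

Otherwise the type is rigid. Let $p_i,p_i'$ be given by \eqref{eq:farey} for $q_i$ and $s_i$. Let $V'$ be the Seifert manifold obtained from $R\times\R/\Z$ by attaching solid tori $W_i'$ with meridians $(p_i,p_i')$. By Theorem~\ref{thm:massot}~c), $\ker\eta_{n,X}$ extends to a contact structure $\xi'$ on $V'$ which is tangent to the fibers. So \emph{both} cases of Lemma~\ref{lem:filling} apply to $\xi'$.

Each $W_i'$ is tight, and its boundary is convex with two longitudinal dividing curves. It is therefore a standard neighborhood of a Legendrian knot, whose positively oriented contact longitude is $-(n,q_i)$. The meridian of $W_i$ is
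\[(\alpha_i,\beta_i)=\ell_i\,(p_i,p_i')+\ell_i'\,(n,q_i),\qquad \ell_i'=\alpha_ip_i'-\beta_ip_i\ge0 .\]
If $\ell_i'=0$, then $(W_i,\xi)$ is the same as $(W_i',\xi')$ up to isotopy. If $\ell_i'>0$, then since $\xi$ is tight, replacing $W_i'$ by $W_i$ is a contact surgery with negative coefficient $-\ell_i/\ell_i'$.

Every negative contact surgery is a sequence of Legendrian surgeries inside the solid torus \cite{DG}. A Legendrian surgery is realized by attaching a symplectic handle to any given weak filling, and the result is again a weak filling \cite{EH}. These handles are attached away from $L$, so the two disks keep their framings and winding numbers.
\end{proof}

\begin{prop}\label{prop:reverse}
If a model $\xi$ is isotopic to a model $\xi'$ with reversed coorientation, then they have the same type and $\ell_i=1$ for all $i\geq0$.
\end{prop}

\begin{proof}
The twisting numbers agree, so the types agree by Proposition~\ref{prop:bennequin}. Add to $R\times\{0\}$ a meridian disk of each $W_i$, with coefficient $1/\alpha_i$. The boundary of this chain is rationally homologous in $R\times\R/\Z$ to a multiple of $L$. Choosing such a homology, we get a class $\Sigma\in H_2(V,L;\Q)$. Let $E(\xi)$ be the value on $\Sigma$ of the Euler class of $\xi$ relative to the section $Z$ along $L$.

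Over $R$, the section $Z$ does not vanish and is homotopic to the section $Y$ used in Lemma~\ref{lem:filling}. So only the meridian disks contribute. On such a disk, the transverse perturbation of $\xi$ is isomorphic to the tangent bundle of the disk, by projection along $Z$. Relative to $\partial_\phi$, the field $Y$ turns $q_i$ times along the class $(1,0)$ and $-n$ times along the class $(0,1)$. It therefore turns $-\ell_i$ times along the meridian, and its index on the disk is $1-\ell_i$. Thus
\[E(\xi)=E(\xi')=\sum_{i=0}^r\frac{1-\ell_i}{\alpha_i}.\]

Let $\psi_\tau$ be an isotopy carrying $\xi'$, with reversed coorientation, to $\xi$. The knot $L'=\psi_1(L)$ is Legendrian for $\xi$ and has $t(L')=-n$. By Proposition~\ref{prop:bennequin}, $\delta(L')=0$. So the Euler class of $\xi$ relative to the tangent vector of $L'$ takes the value $E(\xi)$ on $\psi_1(\Sigma)$. Pulling back by $\psi_1$, we see that this value is also $-E(\xi')$. Hence $E(\xi)=0$. Since every $\ell_i$ is at least $1$, they are all equal to $1$.
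\end{proof}

\section{Classification}\label{S:classification}

We can now prove the first two theorems.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition~\ref{prop:upper}, it suffices to show that two isotopic models $\xi_{n,X}$ and $\xi_{n',X'}$ have the same type and, if this type is rigid, the same label. Proposition~\ref{prop:bennequin} gives $n=n'$, and also the twisting numbers in the statement. If $g=0$ there is only one label, so assume that $g>0$ and that the type is rigid.

If the isotopy preserves coorientations, Theorem~\ref{thm:massot}~d) shows that $X$ and $X'$ are homotopic. If it reverses them, note that $-\eta_{n,X'}=\eta_{n,-X'}$. The same statement then shows that $X$ is homotopic to $-X'$, which is homotopic to $X'$ by rotation. In both cases the labels agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tangent}]
If $\ker\eta$ is tangent to the fibers, the structures $\ker(\eta\pm\epsilon A)$ are transverse with opposite signs. Conversely, suppose that an isotopy class contains transverse structures of both signs. By Proposition~\ref{prop:upper} it contains a model, and also a model with reversed coorientation. Proposition~\ref{prop:reverse} gives $\ell_i=1$ for all $i$. By Theorem~\ref{thm:massot}~c), the first model can be made tangent to the fibers by an isotopy supported in the $W_i$.
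\end{proof}

\begin{rem}
It follows that holonomy is a bijection $\pi_0\T(V)\to\pi_0\Hol$. Take $r=0$ and $b=-e$ with $0<e<2g-2$. Composing a generator with $T$ changes the corresponding label by $n$. So the set of elements of $\mathrm{Diff}_+(\mathrm S^1)^{2g}$ whose lifted product of commutators has translation number greater than $e$ has exactly $n^{2g}+1$ components if $2g-2=ne$. It is connected if $e$ does not divide $2g-2$. For closed surface group actions with Euler number $e$, the number $n^{2g}+1$ is the lower bound obtained by J~Bowden \cite{Bo} and Mann \cite{Mn}.
\end{rem}

\section{Non-orientable bases}\label{S:nonorientable}

In this section we prove Theorem~\ref{thm:nonor}. The surface $B$ is now a connected sum of $g\ge1$ projective planes, and $\chi=2-g$.

Over $R$, the manifold $V$ is the circle bundle whose coordinate $\theta$ changes sign with the local orientation of $R$. The slopes $s_i$ and the indices $x_i$ do not depend on the local orientation. The objects $Z$, $A$, $\varphi$ and $\eta_{n,X}$ change sign with it, and we call such forms \emph{twisted}. Types, models and perturbed models are defined as before. An element of $\T(V)$ is the kernel of a unique twisted form $\eta$ with $\eta(Z)=1$.

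\subsection{Cells}

In $\Gamma$, replace the loops $u_l,v_l$ by one-sided loops $f_1,\dots,f_g$. Each one contributes two consecutive half-edges, its end and then its start. Its holonomy lies in $-G$, and
\[w=T^bc_1\cdots c_r\,f_1^2\cdots f_g^2 .\]
The proof of Proposition~\ref{prop:holonomy} is unchanged, except that $\rho(\gamma)$ is replaced by $-\rho(\gamma)$ in Step~4 when $\gamma$ reverses orientation.

To define cells, put $m=r+2g$ and $k=r+2(l-1)$, keep the formula for $d$, and take labels in $\Z^g$. Conditions \eqref{eq:u} and \eqref{eq:v} are replaced by
\begin{equation}\label{eq:f}
f_l(y^{k+2}_j)<y^{k+1}_{\mu_l-j},\qquad f_l(y^{k+1}_{j+1})>y^k_{\mu_l-j}\qquad(j\in\Z).
\end{equation}
Shifting the indices of all the $y^k$ by one changes every $\mu_l$ by $2$. So a cell depends only on the class of its label in
\[\Z^g/\Z(2,\dots,2)\cong H_1(B;\Z).\]
We now check the three statements about cells in Section~\ref{S:cells}.

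\smallskip\noindent\emph{Lemma \ref{lem:cell}.}
Apply Lemma~\ref{lem:steps}~a) to $-f_l$, with $a=y^{k+2}$, $a'=y^{k+1}$, $z_j=-y^{k+1}_{\mu_l-j}$ and $z'_j=-y^k_{\mu_l-j}$. Condition \eqref{eq:f} gives $f_l^2(y^{k+2})>y^k[1]$, so again $w(y^m)>y^0[d+1]$.

\smallskip\noindent\emph{Proposition \ref{prop:reduction}.}
A factor $f^2$ now has an input $a\in S_n$, a decreasing intermediate sequence $z$, and an output $z'\in S_n$, with $f(a)<z$ and $f(z)>z'$. Suppose that $[a_j,a_{j+1})$ contains no term of $z$. Precomposing $f$ with a map $h$ as in Step~1, we can achieve $f(a_j)<z_{j+1}$ while keeping all the inequalities. Then $f^2(a_j)>z'_{j+1}$, which is a shortcut. So there is an integer $p$ with $a_j\le z_{p-j}<a_{j+1}$ for all $j$. It follows that
\[z'_{p-j}<f(z_{p-j})\le f(a_j)<z_j .\]
Put $\mu=p+1$, $y^{k+2}=a$, $y^{k+1}_j=z_{\mu-j}$ and $y^k=z'[-1]$. Then $y^k<y^{k+1}<y^{k+2}$, and \eqref{eq:f} holds. Steps 2 and 3 are unchanged, with $g$ in place of $2g$. In Step 4, if $y^{k+1}-y^k>1$, then subtracting $1$ from $y^{k+1}$ increases $\mu_l$ by one.

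\smallskip\noindent\emph{Lemma \ref{lem:model}.}
Follow $\varphi(\dot f_l)$ using the local orientation transported along $f_l$. Write its final value as $-(\varphi^+_{f_l}+\frac12+\mu_l)$; this defines the label of $X$. The limit in \eqref{eq:limit} becomes $\varphi^+_{f_l}+\mu_l-j$, which gives \eqref{eq:f}. Changing the lifts of the angles changes the label by a multiple of $(2,\dots,2)$. Replacing $X$ by $-X$ changes it by $(1,\dots,1)$, which is the element of order two.

\smallskip
Hence Proposition~\ref{prop:upper} holds over every non-orientable base, with labels in $H_1(B;\Z)$.

\subsection{Distinguishing the models}

Let $\widehat V$ be the pull-back of $V$ to the orientation cover of $B$, which has genus $g-1$. A model of rigid type lifts to a model of rigid type with the same $n$, in a presentation with two integer slopes. The flexible model has Legendrian fibers with twisting $-1$. By Proposition~\ref{prop:bennequin}, models of different types are therefore not isotopic.

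\begin{lem}\label{lem:torsion}
Let $g\ge2$ and $n\in\N(V)$. If the twisted contact forms of $\xi_{n,X}$ and $\xi_{n,X'}$ are joined by a path $\eta_\tau$ of twisted contact forms, then $X$ and $X'$ have the same label in $H_1(B;\Z)$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:massot}~d) and Remark~\ref{rem:several}, the lifts of $X$ and $X'$ to the orientation cover are homotopic. Along the orientation-preserving loop $f_lf_{l'}$, the angle from $X$ to $X'$ has degree $\pm\bigl((\mu'_l-\mu_l)-(\mu'_{l'}-\mu_{l'})\bigr)$. So the labels differ by a multiple of $(1,\dots,1)$. By Proposition~\ref{prop:upper}, it remains to exclude the case $X'=-X$.

For $N$ odd, let $\pi_1B=\langle f_1,\dots,f_g\mid f_1^2\cdots f_g^2\rangle$ act on $\Z/N$ by $f_1(j)=-j$ and $f_2(j)=1-j$, the other generators acting trivially. The graph of this action is a path with $N$ vertices, with loops attached. One end of the path is fixed by $f_1$ and the other by $f_2$. Let $B_N$ be the associated cover, and let $R_N$ and $V_N$ be the pull-backs of $R$ and $V$. Then $R_N$ contains two one-sided simple closed curves $\gamma_1,\gamma_2$ whose distance tends to infinity with $N$.

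For $N$ large, choose a function $\kappa\colon V_N\to[0,1]$ with very small gradient, equal to $0$ over a neighborhood of $\gamma_1$ and to $1$ over a neighborhood of $\gamma_2$. Lift the forms $\eta_\tau$ to $V_N$, and define new twisted forms by
\[\eta'_\tau(z)=\eta_{\tau\kappa(z)}(z).\]
The extra term in $d\eta'_\tau$ is bounded by a constant times $|d\kappa|$, so these are contact forms. Thus $\eta'_1$ is homotopic through twisted contact forms to the lifted model $\eta_0$. It equals $\eta_{n,X}$ near $\gamma_1$ and $\eta_{n,-X}$ near $\gamma_2$. By Proposition~\ref{prop:bennequin} applied in the orientation cover, no Legendrian curve isotopic to a fiber has twisting greater than $-n$.

We now extend the region where the fibers are Legendrian from the two M\"obius bands around $\gamma_1$ and $\gamma_2$ to all of $R_N$. The surface $R_N$ is obtained from these bands by attaching 1--handles. Over the core of a handle lies an annulus bounded by Legendrian fibers of maximal twisting. By an isotopy relative to its boundary, it can be made convex and then ruled by Legendrian curves of twisting $-n$ \cite[Lemma 5.6]{Ma}. The structure can then be made tangent to the fibers over the handle. This is the inductive step in the construction of normal forms (\cite[Lemme 2.8]{Gi}, \cite[Proposition 5.5]{Ma}). It takes place near the annulus, where everything is orientable, and it changes nothing over $\gamma_1\cup\gamma_2$.

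The resulting twisted form vanishes on $Z$ over $R_N$. Up to a positive factor it is therefore $\sin2\pi(\varphi-\Theta)$, where $\varphi$ is measured from some vector field $X''$, and where $\Theta$ is a covering of degree $n$ on each fiber which vanishes at $\theta=0$. After a gauge transformation, cut off inside the solid tori, it equals $\eta_{n,X''}$. We have $X''=X$ along $\gamma_1$ and $X''=-X$ along $\gamma_2$.

Theorem~\ref{thm:massot}~d), applied in the orientation cover of $V_N$, shows that the lifts of $X$ and $X''$ are homotopic. On the other hand, along an arc from $\gamma_1$ to $\gamma_2$ the angle from $X$ to $X''$ varies by some $\vartheta\in\frac12+\Z$. Consider the loop which follows this arc, then $\gamma_2$, then the arc backwards, and then $\gamma_1$. It preserves orientation. The arc is traversed backwards with the opposite local orientation, so the angle has degree $2\vartheta\ne0$ along this loop. This is a contradiction.
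\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonor}]
A path in $\T(V)$ gives a path of twisted contact forms. So the list of components follows from Proposition~\ref{prop:upper}, the invariance of the type, and Lemma~\ref{lem:torsion}.

Suppose that two models $\xi_{n,X}$ and $\xi_{n,X'}$ are isotopic and represent distinct components. Their common type is rigid. The isotopy gives a path of twisted contact forms from the form of the first model to plus or minus the form of the second. By Lemma~\ref{lem:torsion} the sign is minus. Proposition~\ref{prop:reverse}, applied in $\widehat V$, then gives $\ell_i=1$ for all $i$. For a rigid type $1\le\ell_i\le\alpha_i$, so this is equivalent to $n\beta_i\equiv1\pmod{\alpha_i}$ for all $i$.

When these congruences hold, Theorem~\ref{thm:massot}~c) shows that minus the form of $\xi_{n,X'}$ is homotopic through twisted contact forms to the form of $\xi_{n,-X'}$. By Lemma~\ref{lem:torsion}, $X$ and $-X'$ then have the same label. The same observation shows conversely that $\xi_{n,X}$ and $\xi_{n,-X}$ are isotopic whenever the congruences hold.
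\end{proof}

\begin{rem}
Lemma~\ref{lem:torsion} is the only step which fails for $g=1$, and it can really fail. For the unit tangent bundle of the projective plane we have $r=0$, $b=1$ and $\N(V)=\{1\}$. Every $f\in-G$ has a fixed point, so $Tf^2>\id$ always holds. Hence $\Hol$ is convex and the two labels give the same component.
\end{rem}

\end{document}
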